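\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assu}{Assumption}

\newcommand{\T}{\mathcal{T}}
\newcommand{\tc}{\tau_{\mathrm{cov}}}
\newcommand{\tp}{\tau_{\mathrm{pos}}}

\title{On the positivity of local times after the cover time\\ of Brownian motion on a real tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andriopoulos, Croydon, Margarint and M\'enard proved that the local times of Brownian motion on the Brownian continuum random tree (CRT) are positive at every point immediately after the cover time. We give a short proof of their theorem. It rests on an elementary inequality for two Poisson random variables, which allows us to compare the square roots of the local times at two inverse local times. The distribution of the tree plays no role, and so the result extends to every compact real tree on which the local times are jointly continuous.
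\end{abstract}

\tableofcontents

\section{Introduction}

A continuous-time random walk on a finite graph starts to accumulate local time at a vertex as soon as it gets there. Its cover time is therefore the moment after which all of its local times are positive. This observation underlies much of what is known about cover times, including their connection with the Gaussian free field \cite{Ding,DLP}. For a diffusion, the matter is more delicate. Even if each fixed point almost surely gains local time as soon as it is hit, there are uncountably many points, and the process might cover the space while leaving a zero of its local time behind. The question of when this can be ruled out was raised by Croydon \cite[Remark 7.4]{Cmod}, in connection with scaling limits of cover times.

For Brownian motion on the Brownian continuum random tree (CRT), a process proposed by Aldous \cite{Aldous} and constructed by Krebs \cite{Krebs}, the question was answered by Andriopoulos, Croydon, Margarint and M\'enard \cite{ACMM}. Their proof approximates the cover time by a two-parameter family of stopping times, at which the local times are described by tree-indexed squared Bessel processes. Williams' decomposition of the CRT then reduces the problem to a property of a Brownian snake, which is checked using the special Markov property and a nonlinear differential equation. A re-rooting argument deals with general starting points. We know of no other proof, and our purpose here is to give one that needs none of these steps.

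To state the result, let $(\T,d,\mu)$ be the Brownian CRT with its usual metric and mass measure, and let $\mathbf{P}$ be its law. Given a realisation of the tree, write $X=(X_t)_{t\geq0}$ for the Brownian motion on it, $P_x$ for the law of $X$ started from $x$, and $(L_t(y))_{y\in\T,\,t\geq0}$ for the jointly continuous local times of $X$. The two times to be compared are
\[
\tc:=\inf\left\{t\geq0:\:X_{[0,t]}=\T\right\},\qquad
\tp:=\inf\left\{t\geq0:\:L_t(y)>0\text{ for all }y\in\T\right\},
\]
where $X_{[0,t]}:=\{X_s:\:0\leq s\leq t\}$.

\begin{theorem}[{\cite[Theorem 1.1]{ACMM}}]\label{thm:crt}
For $\mathbf{P}$-a.e.\ realisation of $\T$, we have $P_x(\tc=\tp)=1$ for every $x\in\T$.
\end{theorem}

We will obtain this as a special case of a statement about deterministic trees.

\begin{theorem}\label{thm:general}
Let $(\T,d)$ be a compact real tree with more than one point, and let $\mu$ be a finite Borel measure of full support on $\T$. If the associated Brownian motion has jointly continuous local times, then $P_x(\tc=\tp)=1$ for every $x\in\T$.
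\end{theorem}

The idea of the proof is as follows. Run $X$ from $x$ until its local time at $x$ reaches $a^2$, and let $\xi^a$ be the square root of the local time field at that moment. Along an arc leaving $x$, this is a zero-dimensional Bessel process: it solves $d\xi_r=dB_r-dr/(2\xi_r)$ until it is absorbed at zero. The drift is an increasing function of $\xi$, so two solutions driven by the same noise move apart until the lower one is absorbed. This suggests that
\[
P_x\left(\T\text{ is covered before the local time at $x$ reaches }a^2\right)\leq P_x\left(\min_{\T}\xi^{a+h}\geq h\right)
\]
for all $h>0$. We prove this in Proposition \ref{prop:comp}, working with finite sets of points and Poisson processes in place of Bessel processes. Letting $h\to0$ shows that no local time accrues at $x$ between $\tc$ and $\tp$. Consequently, any zero of $L_{\tc}$ must block the way from $X_{\tc}$ back to $x$. By the classical Ray-Knight theorem, the only possible zero on this arc is $X_{\tc}$ itself, and that one disappears instantly.

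The earlier work closest to this argument is that of Ding \cite{Ding}. On a finite tree, he dominates the square root of the local time field by the positive part of a shifted Gaussian free field, building a coupling one edge at a time \cite[Theorem 2.3]{Ding}. Our coupling follows his scheme, with a second local time field in place of the Gaussian one. The principle that a point with little local time signals an unvisited point slightly earlier also appears in \cite{Ding}, in a sprinkling argument for graphs of bounded degree. The descriptions of local times in Section \ref{sec:rk} are well known too (see \cite[Lemma 2.6]{Ding}, and \cite[Lemma 2.3]{Abe} for the Bessel formulation), and we prove them for completeness. What we add is the comparison of two local time fields, and the passage from this to the cover time.

In \cite{ACMM}, Theorem \ref{thm:crt} is applied to derive scaling limits for the cover times of random walks, and we have nothing to change in those deductions. Problem 1 of that article asks for which other spaces the identity $\tc=\tp$ holds. Theorem \ref{thm:general} settles the part of this problem that concerns real trees. For instance, local times are jointly continuous whenever the measures of balls have a uniform polynomial lower bound \cite[Lemma 2.2]{Cscale}. This is the case for any tree coded by a H\"older continuous excursion, and thus for the stable trees (see \cite[Section 1.4]{DLG}). We do not treat spaces with cycles.

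The article has three further sections. Section \ref{sec:bm} collects the standard facts about Brownian motion on a real tree that we use. The comparison inequality is established in Section \ref{sec:comp}, and the two theorems are deduced from it in Section \ref{sec:proof}.

\section{Brownian motion on compact real trees}\label{sec:bm}

In this section, we first list the results that we take from the literature. We then describe the local times at a hitting time (Lemma \ref{lem:arc}) and at an inverse local time (Lemma \ref{lem:rec}), in both cases by observing the process on a finite set.

\subsection{Setting and standard properties}

Fix $(\T,d,\mu)$ as in Theorem \ref{thm:general}, and a countable dense set $D\subseteq\T$. The arc between $x$ and $y$ is denoted by $[[x,y]]$. Brownian motion on $\T$ is the $\mu$-symmetric diffusion $X$ whose Dirichlet form has resistance metric $2d$; see \cite[Theorem 1]{AEW}. Its local times are normalised to be occupation densities with respect to $\mu$. Writing $\tau_y:=\inf\{t\geq0:\:X_t=y\}$, we have the following properties.
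\begin{enumerate}
\item[(P1)] The process $X$ is strong Markov and has continuous paths, and $P_x(\tau_y<\infty)=1$ for all $x,y\in\T$.
\item[(P2)] For each $y\in\T$, $(L_t(y))_{t\geq0}$ is a continuous additive functional that increases only when $X_t=y$. Moreover, $P_y$-a.s., $L_t(y)>0$ for all $t>0$.
\item[(P3)] For all $w,x,z\in\T$, it holds that $E_w(L_{\tau_z}(x))=2d(z,[[w,x]])$.
\end{enumerate}
For (P1) and (P2), see \cite{AEW}, \cite[Section 2]{CHK} and \cite[Section 3.6]{MR}. Property (P3) is the formula for the Green function of $X$ killed at $z$; see \cite[Corollary 3.10]{AEW} and \cite[Section 3.8]{MR}. By (P2) and the strong Markov property, for each fixed $x,y\in\T$, we have $P_x$-a.s.\ that
\begin{equation}\label{eq:start}
L_t(y)>0\quad\text{if and only if}\quad t>\tau_y.
\end{equation}
Also, $L_\infty(y)=\infty$ almost surely, since successive round trips from $y$ to another point contribute independent, identically distributed, positive amounts to the local time at $y$.

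From now on, we impose the hypothesis of Theorem \ref{thm:general}.

\begin{assu}\label{assu}
For every $x\in\T$, the map $(t,y)\mapsto L_t(y)$ is $P_x$-a.s.\ continuous.
\end{assu}

We will also use the classical first Ray-Knight theorem \cite[Theorem XI.2.2]{RY}. This says that if $\ell$ is the occupation density of a standard Brownian motion on $\mathbb{R}$, started from $0$ and stopped on hitting $r>0$, then $(\ell(r-s))_{0\leq s\leq r}$ is distributed as the squared modulus of a planar Brownian motion started from the origin. In particular, $\ell$ is almost surely positive throughout $[0,r)$.

\subsection{Two Ray-Knight descriptions}\label{sec:rk}

Call a finite set $V\subseteq\T$ \emph{admissible} if it has at least two points and contains the branch point of any three of its points. Every finite set is contained in an admissible one. Declaring distinct $u,v\in V$ to be neighbours when $[[u,v]]\cap V=\{u,v\}$ makes an admissible set into a graph tree. Set
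\[
A_t:=\sum_{v\in V}L_t(v),\qquad Y_s:=X_{\inf\{t:\:A_t>s\}}.
\]
By the general theory of time changes \cite[Section 6.2]{FOT}, $Y$ is a right-continuous strong Markov process on $V$, and hence a continuous-time Markov chain. By (P2), the time it spends at $v$ during $[0,A_t]$ is $L_t(v)$, and by \eqref{eq:start}, it first hits $v$ at time $A_{\tau_v}$.

\begin{lemma}\label{lem:trace}
The chain $Y$ jumps only between neighbours. Its jump rate from $u$ to a neighbour $v$ is $1/(2d(u,v))$.
\end{lemma}
\begin{proof}
Start $X$ from $u$. The first point of $V\setminus\{u\}$ that it hits is a neighbour of $u$, by continuity, and this is where $Y$ first jumps to. Since $Y$ can only reach a given neighbour $v$ by jumping there from $u$, the time it spends at $u$ before hitting $v$ is exponential, with parameter equal to the jump rate from $u$ to $v$. This time is $L_{\tau_v}(u)$, which has mean $2d(u,v)$ by (P3).
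\end{proof}

\begin{lemma}\label{lem:arc}
For distinct $x,y\in\T$, it $P_x$-a.s.\ holds that $L_{\tau_y}(z)>0$ for all $z\in[[x,y]]\setminus\{y\}$.
\end{lemma}
\begin{proof}
Identify $[[x,y]]$ with the interval $[0,d(x,y)]$. Any finite subset $V$ of this arc that contains $x$ and $y$ is admissible, and Lemma \ref{lem:trace} determines the law of $(L_{\tau_y}(v))_{v\in V}$. That lemma used only (P1)--(P3), and so applies equally to standard Brownian motion on $\mathbb{R}$. Thus $(L_{\tau_y}(z))_{z\in[[x,y]]}$ has the same finite-dimensional distributions as the process $(\ell(z))_{0\leq z\leq r}$ in the Ray-Knight theorem, with $r=d(x,y)$. Both processes are continuous, so they have the same law.
\end{proof}

For the rest of the article, we fix the starting point $x\in\T$. For $a>0$, define
\[
\theta_a:=\inf\left\{t\geq0:\:L_t(x)>a^2\right\},\qquad \xi^a(y):=\sqrt{L_{\theta_a}(y)},
\]
so that $\xi^a(x)=a$. Taking $N$ and $N'$ to be independent Poisson processes of unit rate, we also set, for $r>0$ and $\alpha,\beta\geq0$,
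\[
f_r(\alpha,\beta):=P\left(N(\alpha^2/r)>N'(\beta^2/r)\right).
\]

\begin{lemma}\label{lem:rec}
Let $V$ be an admissible set containing $x$. Root it at $x$, and list its vertices so that parents precede their children. If $v\in V$ has parent $u$, then, for $\beta\geq0$,
\[
P_x\left(\xi^a(v)>\beta\;\middle|\;\xi^a(v'),\ v'\text{ listed before }v\right)=f_{2d(u,v)}\left(\xi^a(u),\beta\right).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:trace}, we can realise $Y$ using independent Poisson processes $N_{uv}$ of rate $1/(2d(u,v))$, one for each ordered pair of neighbours: the chain jumps from $u$ to $v$ whenever the total time it has spent at $u$ reaches a point of $N_{uv}$. Stop the chain when its time at $x$ first exceeds $a^2$. It is then at $x$, and it has spent time $\xi^a(v)^2$ at each $v\in V$.

If $v$ has parent $u$, then the stopped chain has made $k:=N_{uv}(\xi^a(u)^2)$ jumps from $u$ to $v$. As it is back at the root, it has also made $k$ jumps from $v$ to $u$, and its last visit to $v$, if there was one, ended with such a jump. Hence $\xi^a(v)^2$ is the $k$th point of $N_{vu}$, or zero if $k=0$. In other words,
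\[
\xi^a(v)>\beta\quad\text{if and only if}\quad N_{uv}\left(\xi^a(u)^2\right)>N_{vu}\left(\beta^2\right).
\]
This recursion also shows that the values of $\xi^a$ at the vertices listed before $v$ are functions of Poisson processes other than $N_{uv}$ and $N_{vu}$. The result follows.
\end{proof}

\section{A comparison inequality for local times}\label{sec:comp}

We now come to the key step, which turns the event of having covered the tree into a uniform lower bound on the local times.

\begin{proposition}\label{prop:comp}
For all $a,h>0$,
\[
P_x\left(\tc<\theta_a\right)\leq P_x\left(\min_{y\in\T}\xi^{a+h}(y)\geq h\right).
\]
\end{proposition}

The proof proceeds one edge at a time, using the following inequality.

\begin{lemma}\label{lem:poisson}
If $r>0$, $\alpha,\beta,h\geq0$ and $\alpha'\geq\alpha+h$, then $f_r(\alpha,\beta)\leq f_r(\alpha',\beta+h)$.
\end{lemma}
\begin{proof}
By scaling, we may take $r=1$. As $f_1$ is non-decreasing in its first argument, it is enough to check that $(\partial_\alpha+\partial_\beta)f_1\geq0$. Recall that $\frac{d}{dt}E(g(N(t)))=E(g(N(t)+1)-g(N(t)))$ for bounded $g$. Writing $c_k:=(\alpha\beta)^k/k!$, we obtain
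\begin{align*}
(\partial_\alpha+\partial_\beta)f_1(\alpha,\beta)
&=2\alpha P\left(N(\alpha^2)=N'(\beta^2)\right)-2\beta P\left(N(\alpha^2)=N'(\beta^2)+1\right)\\
&=2\alpha e^{-\alpha^2-\beta^2}\left(\sum_{k\geq0}c_k^2-\sum_{k\geq0}c_kc_{k+1}\right),
\end{align*}
which is non-negative by the Cauchy-Schwarz inequality. (The last step is the familiar inequality $I_0\geq I_1$ between modified Bessel functions.)
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Let $V$ be an admissible set containing $x$, listed as in Lemma \ref{lem:rec}. We construct copies $\xi$ of $\xi^a|_V$ and $\xi'$ of $\xi^{a+h}|_V$, vertex by vertex, in such a way that
\begin{equation}\label{eq:coupling}
\xi(v)\leq\left(\xi'(v)-h\right)^+,\qquad\forall v\in V.
\end{equation}
At the root, both sides equal $a$. Suppose the construction has been carried out for the vertices listed before $v$. Let $u$ be the parent of $v$, and put $r:=2d(u,v)$. We claim that
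\begin{equation}\label{eq:tails}
f_r\left(\xi(u),\beta\right)\leq f_r\left(\xi'(u),\beta+h\right),\qquad\forall\beta\geq0.
\end{equation}
Indeed, if $\xi(u)=0$, then the left-hand side vanishes. Otherwise, \eqref{eq:coupling} at $u$ gives $\xi'(u)\geq\xi(u)+h$, and Lemma \ref{lem:poisson} applies. By Lemma \ref{lem:rec}, the two sides of \eqref{eq:tails} are the conditional probabilities with which $\xi(v)$ and $(\xi'(v)-h)^+$, respectively, must exceed $\beta$. So, if we generate $\xi(v)$ and $\xi'(v)$ by applying their conditional quantile functions to the same fresh uniform random variable, then \eqref{eq:coupling} holds at $v$. This completes the construction.

On the event $\{\tc<\theta_a\}$, we have from \eqref{eq:start} that $\xi^a$ is almost surely positive on $V$. Hence, by \eqref{eq:coupling},
\[
P_x\left(\tc<\theta_a\right)\leq P_x\left(\min_{V}\xi^a>0\right)\leq P_x\left(\min_V\xi^{a+h}>h\right).
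\]
Now let $V$ increase along a sequence of admissible sets whose union contains $D$. The events on the right-hand side decrease, and on their intersection the continuous function $\xi^{a+h}$ is at least $h$ everywhere.
\end{proof}

\section{Proof of Theorems \ref{thm:crt} and \ref{thm:general}}\label{sec:proof}

It remains to pass from inverse local times to the cover time itself. The set $X_{[0,t]}$ is compact, so it is equal to $\T$ precisely when it contains $D$. Thus
\[
\tc=\sup_{y\in D}\tau_y.
\]
In particular, $\tc$ is a stopping time, and \eqref{eq:start} yields that $\tc\leq\tp$, $P_x$-a.s. We first show that the two times agree when measured by the local time at $x$. (The argument allows them to be infinite.)

\begin{lemma}\label{lem:same}
It $P_x$-a.s.\ holds that $L_{\tc}(x)=L_{\tp}(x)$.
\end{lemma}
\begin{proof}
Let $S:=L_{\tc}(x)^{1/2}$ and $S':=L_{\tp}(x)^{1/2}$, so that $S\leq S'$. If $S<a$, then $\tc<\theta_a$. If $\min_\T\xi^{a+h}\geq h$, then $\tp\leq\theta_{a+h}$, and so $S'\leq a+h$. Proposition \ref{prop:comp} therefore gives
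\[
P_x(S<a)\leq P_x(S'\leq a+h),\qquad\forall a,h>0.
\]
For $c>0$, take $a=c-2h$ and let $h\downarrow0$ to find that $P_x(S<c)\leq P_x(S'<c)$. Since $S\leq S'$, this means that $P_x(S<c\leq S')=0$. A union over rational $c$ shows that $S=S'$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
As $\tc\leq\tp$, we may work on the event $\{\tc<\infty\}$. Set
\[
w:=X_{\tc},\qquad Z:=\left\{z\in\T:\:L_{\tc}(z)=0\right\}.
\]
We will show that $Z\subseteq\{w\}$ almost surely.

First, $Z$ does not meet $[[w,x]]\setminus\{w\}$. Indeed, almost surely, the conclusion of Lemma \ref{lem:arc} holds for all $y\in D\setminus\{x\}$ at once. Given $z\in[[w,x]]\setminus\{w\}$, choose $y\in D$ with $d(w,y)<d(w,z)$. Then $z\notin[[w,y]]$, and so $z\in[[x,y]]\setminus\{y\}$. Hence $L_{\tc}(z)\geq L_{\tau_y}(z)>0$.

Second, $Z\subseteq[[w,x]]$. To see this, condition on the past of the process up to $\tc$. By the strong Markov property and Assumption \ref{assu}, the pair given by
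\[
\tilde X_t:=X_{\tc+t},\qquad \tilde L_t:=L_{\tc+t}-L_{\tc}
\]
then has the law of $(X,L)$ under $P_w$. For almost every past, the identity of Lemma \ref{lem:same} holds with conditional probability one. Fix such a past, so that $w$ and $Z$ are now deterministic, and take any $z\in Z$. The local time at $z$ stays at zero until the time $\tilde\tau_z$ at which $\tilde X$ hits $z$, and so $\tp\geq\tc+\tilde\tau_z$. It follows that, with conditional probability one,
\[
\tilde L_{\tilde\tau_z}(x)\leq L_{\tp}(x)-L_{\tc}(x)=0.
\]
By (P3), the left-hand side has conditional mean $2d(z,[[w,x]])$. Thus $z\in[[w,x]]$, as claimed.

We conclude that, almost surely, $L_{\tc}$ is positive on $\T\setminus\{w\}$. By (P2), we also have almost surely that $\tilde L_t(w)>0$ for all $t>0$. Hence $L_{\tc+t}$ is positive on the whole of $\T$ for all $t>0$, which gives $\tp\leq\tc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crt}]
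The Brownian CRT is $\mathbf{P}$-a.s.\ a compact real tree with more than one point, and its mass measure has full support. The joint continuity of its local times, which is already implicit in the statement of the theorem, is known. Specifically, by \cite[Theorem 1.2]{Cvol}, there $\mathbf{P}$-a.s.\ exist $c,\kappa>0$ such that every ball of radius $r\in(0,1)$ has measure at least $cr^\kappa$, and by \cite[Lemma 2.2]{Cscale}, such a bound implies Assumption \ref{assu}. Theorem \ref{thm:general} therefore applies to $\mathbf{P}$-a.e.\ realisation of $\T$.
\end{proof}

\end{document}
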